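\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sV}{sVec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\ot}{\otimes}
\newcommand{\bo}{\boxtimes}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the 16-fold way\\[4pt] for vertex operator superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

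\begin{abstract}
Let $V$ be a simple vertex operator superalgebra whose even part is regular and of CFT type, and let $V^l$ be its tensor product with $l$ free fermions. Under a positivity assumption on weights, Dong, Ng and Ren proved that the $V_\ev$-submodules of $V$-modules generate a super-modular category, that each module category $\CC_{(V^l)_\ev}$ is a minimal modular extension of it, and that two of these extensions are equivalent exactly when their indices agree modulo 16. We give a short proof of this theorem. It uses neither twisted modules nor the classification of minimal modular extensions. The period 16 is realized by an explicit functor coming from the lattices $D_8\subset E_8$, and positivity is required only for untwisted modules.
\end{abstract}

\section{Introduction}

A super-modular category is a ribbon fusion category $\BB$ with positive dimensions whose M\"uger center is the category $\sV$ of super vector spaces. A minimal modular extension of $\BB$ is a modular category $\CC$ with positive dimensions and $\dim\CC=2\dim\BB$, together with a full braided embedding of $\BB$. Kitaev found 16 such extensions of $\sV$ \cite{Ki}, and the same number was conjectured for every $\BB$ in \cite{BGH}. Lan, Kong and Wen proved that there are 16 as soon as there is one \cite{LKW}, and existence was settled by Johnson-Freyd and Reutter \cite{JR}.

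Dong, Ng and Ren realized these extensions by vertex operator algebras \cite{DNR1} (see also \cite{HM}). Let $V=V_\ev\oplus V_\od$ be a simple, nonnegatively graded vertex operator superalgebra with $V_\od\neq0$. They assume that $V_\ev$ is regular of CFT type, and that all irreducible untwisted and parity-twisted $V$-modules other than $V$ have positive weight. Their theorem has three parts. First, $V_\od$ is a fermion in the category $\CC_{V_\ev}$ of $V_\ev$-modules, its centralizer $\CC^0_{V_\ev}$ is generated by the $V_\ev$-submodules of $V$-modules and is super-modular, and $\CC_{V_\ev}$ is a minimal modular extension of $\CC^0_{V_\ev}$. Second, $\CC^0_{V_\ev}$ does not change when $V$ is tensored with a holomorphic superalgebra satisfying the same assumptions. Third, if $V^l$ is the tensor product of $V$ with $l$ free fermions, then the extensions $\CC_{(V^l)_\ev}$ and $\CC_{(V^m)_\ev}$ are equivalent if and only if $l\equiv m\pmod{16}$. We prove these statements in Theorems \ref{t:super}, \ref{t:tensor} and \ref{t:main}, with no assumption on twisted modules.

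The proof in \cite{DNR1} rests on the twisted sector. The irreducible $V_\ev$-modules are classified through the modular invariance of twisted trace functions. The twisted modules of a tensor product are then found from Zhu superalgebras, and the Gauss sums are evaluated term by term for even and odd $l$. The equivalence for $l\equiv m$ is finally deduced from the count in \cite{LKW}.

Two observations make these steps unnecessary. The first is that the simple object whose column of the $S$-matrix gives the Frobenius--Perron dimensions must centralize the fermion. It therefore lies in an untwisted $V$-module, and its weight forces it to be $V_\ev$. So the dimensions are positive, and the phase of the Gauss sum can be read from the central charge. The second is that the even part of 16 free fermions has a purely even extension $V_{E_8}=E^0\oplus E^1$. If $X$ has monodromy $(-1)^r$ with the fermion, then $X\ot E^r$ induces to a $(V^{16})_\ev$-module, and this assignment is a braided equivalence $\CC_{V_\ev}\to\CC_{(V^{16})_\ev}$. A single application of Frobenius reciprocity proves both this and the second part of the theorem.

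Several ingredients are borrowed. Like \cite{DNR1}, we rely on the theorems of Zhu, Huang and M\"uger and on the general theory of extensions \cite{HKL,CKL,CKM1}. The functor in Theorem \ref{t:tensor}(1) is that of \cite[Theorem 9.6]{DNR1}. Lemma \ref{l:two} collects known facts on simple currents (cf.\ \cite{BGH,CKL,CKM1}), and its first step is the classical argument for a surjective Morita context. Lemma \ref{l:gannon} is due to Gannon \cite{G}. The relation between the Gauss sum and the central charge is well known (cf.\ \cite{DLN}), and central charges already separate the 16 extensions in \cite{BGH}. We include proofs of these facts. The closest precedents for Theorem \ref{t:tensor}(2) are the unit law for the product of modular extensions in \cite{LKW} and the description of condensed fiber products by zesting in \cite{DGPRZ}. Our functor corresponds to the trivial zesting. In the Tannakian case, the product of \cite{LKW} is related to tensor products of vertex operator algebras in \cite{DNR2}.

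Section 2 states the results we quote. The $\Z_2$-grading is constructed in Section 3, and dimensions and Gauss sums are treated in Section 4. Section 5 deals with tensor products, and the 16 extensions are obtained in Section 6.

\section{Preliminaries}

This section fixes notation and lists the general results used later.

Our vertex operator superalgebras are graded by $\frac12\Z_{\geq0}$, and the even part is the sum of the spaces of integral weight. Modules are ordinary and untwisted. Any module can be given a compatible parity, because the modes of odd vectors shift weights by elements of $\frac12+\Z$. A superalgebra is \emph{holomorphic} if it is rational and is its own only irreducible module. A vertex operator algebra is \emph{strongly rational} if it is simple, self-contragredient, regular and of CFT type.

For a vertex operator algebra $W$ we write $\CC_W$ for its module category, $\bo$ for the fusion product and $c_{X,Y}$ for the braiding. The symbol $\ot$ is the tensor product over $\C$. Associativity and unit constraints are suppressed. We say that $X$ \emph{centralizes} $Y$ if $c_{Y,X}c_{X,Y}=\id$. A \emph{fermion} is an invertible object $J$ of order 2 with $c_{J,J}=-\id$.

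In a ribbon fusion category $\CC$, let $d(X)$ be the categorical dimension and $\theta_X$ the twist. The dimension and the Gauss sum of $\CC$ are
$$\dim\CC=\sum_X d(X)^2,\qquad \tau_1(\CC)=\sum_X d(X)^2\theta_X,$$
where $X$ runs over the simple objects. The Frobenius--Perron dimension $\FPdim$ is a character of the Grothendieck ring which is positive on simple objects. A fusion category has at most one spherical structure with positive dimensions \cite[Proposition 8.23]{ENO}. Hence a braided equivalence between ribbon fusion categories with positive dimensions preserves $d$, $\theta$ and $\tau_1$.

\begin{thm}[{\cite[Theorem 3.2]{Mu}}]\label{t:muger}
Let $\mathcal D$ be a fusion subcategory of a modular category $\CC$, and let $\mathcal D'$ be its centralizer. Then $\mathcal D''=\mathcal D$ and $\dim\mathcal D\cdot\dim\mathcal D'=\dim\CC$.
\end{thm}

\begin{thm}[\cite{Z,DLM2,Hu1,Hu2}]\label{t:huang}
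Let $W$ be strongly rational of central charge $c$.

(1) $\CC_W$ is a modular category with twist $e^{2\pi iL(0)}$. The number $c$ and the lowest weight $h_X$ of each simple object $X$ are rational.

(2) The characters $\chi_X(\tau)=\tr_X e^{2\pi i\tau(L(0)-c/24)}$ converge on the upper half plane. There is a symmetric matrix $S$ such that
$$\chi_X(-1/\tau)=\sum_Y S_{X,Y}\chi_Y(\tau),\qquad STS=T^{-1}ST^{-1},$$
where $T$ is diagonal with entries $e^{-2\pi ic/24}\theta_X$, and such that (3) and (4) hold.

(3) $S_{X,Y}=S_{W,W}\tr(c_{Y,X}c_{X,Y})$ for self-dual $X$. In particular $S_{W,Y}=S_{W,W}\,d(Y)$, and this number is nonzero.

(4) The characters of the Grothendieck ring of $\CC_W$ are the maps $X\mapsto S_{X,Y}/S_{W,Y}$ with $Y$ simple.
\end{thm}

\begin{thm}[\cite{HKL,CKL,CKM1}]\label{t:ext}
Let $W$ be a strongly rational subalgebra of the even part of a vertex operator superalgebra $A$, with the same conformal vector.

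(1) The vertex operator makes $A$ an associative, supercommutative algebra in $\CC_W$. The $A$-modules are the modules $\mu:A\bo N\to N$ of this algebra which are local, that is, which satisfy $\mu\,c_{N,A}c_{A,N}=\mu$.

(2) If $X\in\CC_W$ centralizes $A$, then $\Ind X=A\bo X$ is an $A$-module, and $\Hom_A(\Ind X,N)=\Hom_W(X,N)$ for every $A$-module $N$.

(3) If $A$ is purely even, then $\Ind$ is a braided tensor functor from the centralizer of $A$ in $\CC_W$ to $\CC_A$.
\end{thm}

The tensor structure in (3) corresponds under (2) to restricting the universal intertwining operator on $\Ind X$ and $\Ind Y$ to the subspaces $X$ and $Y$. Restriction can be done in stages, so induction through an intermediate algebra agrees with direct induction as a tensor functor.

\begin{thm}\label{t:regular}
Let $W$, $W^1$ and $W^2$ be strongly rational.

(1) {\rm\cite{FHL,DLM1,CKM2}} The algebra $W^1\ot W^2$ is strongly rational, and $(X,Y)\mapsto X\ot Y$ identifies the Deligne product of $\CC_{W^1}$ and $\CC_{W^2}$ with $\CC_{W^1\ot W^2}$ as a braided tensor category.

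(2) {\rm\cite{Y}} A simple $\Z_2$-graded vertex operator algebra $W\oplus J$, in which $J$ is an invertible $W$-module not isomorphic to $W$, is regular.
\end{thm}

We consider the following conditions on a vertex operator superalgebra $V$. They are implied by the assumptions of \cite{DNR1}.

\medskip
H1. {\em $V$ is simple, $V_\od\neq0$, and $V_\ev$ is regular and of CFT type.}

H2. {\em Every irreducible $V$-module not isomorphic to $V$ has positive lowest weight.}
\medskip

Under H1--H2 the algebra $V_\ev$ is strongly rational. Indeed, an ideal $I$ of $V_\ev$ generates an ideal of $V$ with even part $I$, so $V_\ev$ is simple. The contragredient of $V$ is irreducible of lowest weight 0, hence isomorphic to $V$. Comparing the parts of integral weight shows that $V_\ev$ is self-contragredient.

\section{The $\Z_2$-grading}

We treat even and odd extensions together, since both will be needed. Let $W$ be strongly rational. An \emph{extension of order 2} of $W$ is a superalgebra $A$ as in Theorem \ref{t:ext} with a decomposition $A=W\oplus J$ of $W$-modules such that $J$ is purely even or purely odd, and the products $u_nv$ with $u,v\in J$ lie in $W$ and are not all zero. We put $\epsilon=1$ in the even case and $\epsilon=-1$ in the odd case.

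\begin{lem}\label{l:two}
Let $A=W\oplus J$ be an extension of order 2.

(1) The product $p:J\bo J\to W$ is an isomorphism, $c_{J,J}=\epsilon\,\id$, and $d(J)=1$.

(2) For simple $X$ we have $c_{X,J}c_{J,X}=(-1)^{|X|}\id$ for some $|X|\in\Z_2$. This degree defines a grading $\CC_W=\CC_W^0\oplus\CC_W^1$ of the fusion category $\CC_W$.

(3) A simple object $X$ has degree 0 if and only if it occurs in an $A$-module, which may be taken irreducible. An $A$-module containing $X$ also contains $J\bo X$.
\end{lem}

\begin{proof}
(1) Since $p\neq0$ and $W$ is a simple object of a semisimple category, there is $s:W\to J\bo J$ with $ps=\id_W$. Associativity of $A$ says that $p\bo\id_J=\id_J\bo p$. Using it twice, we get
$$sp=p\bo s=(p\bo\id_{J\bo J})(\id_{J\bo J}\bo s)=(\id_{J\bo J}\bo p)(\id_{J\bo J}\bo s)=\id_{J\bo J}.$$
So $p$ is an isomorphism, and $J$ is invertible and in particular simple. Supercommutativity gives $p\,c_{J,J}=\epsilon p$, whence $c_{J,J}=\epsilon\,\id$. The weights of $J$ give $\theta_J=\epsilon$. Now $\theta_Jd(J)=\tr c_{J,J}=\epsilon\,d(J)^2$ yields $d(J)=1$.

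(2) The double braiding is a scalar because $J\bo X$ is simple. By the hexagon axioms this scalar is multiplicative in both variables. Its square is 1 because $J\bo J\cong W$.

(3) Let $N$ be an $A$-module and $\mu:J\bo N\to N$ the action of $J$. The map $\mu(\id_J\bo\mu)=p\bo\id_N$ is an isomorphism. Thus $\id_J\bo\mu$ is injective, and so is $\mu$, as $J$ is invertible. Hence $J\bo X$ embeds in $N$ whenever $X$ does. Cancelling $\mu$ in the locality condition shows that $N$ centralizes $J$, so its simple $W$-submodules have degree 0.

Conversely, if $|X|=0$, then $X$ occurs in the $A$-module $\Ind X$. As $\CC_W$ is semisimple, $X$ occurs in a composition factor of this $A$-module.
\end{proof}

If $V$ satisfies H1--H2, then $V_\od$ is not an ideal, so $V$ is an odd extension of order 2 of $V_\ev$. We always grade $\CC_{V_\ev}$ by means of this extension.

\begin{coro}\label{c:zero}
Let $V$ satisfy H1--H2. Then $V_\od$ is a fermion, and its centralizer $\CC^0_{V_\ev}$ is generated by the irreducible $V_\ev$-submodules of $V$-modules. Every simple object $X\not\cong V_\ev$ of $\CC^0_{V_\ev}$ has $h_X>0$.
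\end{coro}

\begin{proof}
Only the last assertion is not in Lemma \ref{l:two}. Let $X$ occur in the irreducible $V$-module $M$. If $M\not\cong V$, then $h_X>0$ by H2. Otherwise $X\cong V_\od$ and $h_X\geq\frac12$.
\end{proof}

\section{Quantum dimensions}

In this section we find the dimensions and the phase of the Gauss sum of $\CC_{V_\ev}$ without listing its simple objects. For strongly rational $W$, Theorem \ref{t:huang}(4) provides a simple object $O$ such that
\begin{equation}\label{e:O}
S_{X,O}=S_{W,O}\FPdim X\qquad\text{for all simple }X.
\end{equation}

\begin{lem}[\cite{G}]\label{l:gannon}
We have $h_O\leq0$.
\end{lem}

\begin{proof}
By (\ref{e:O}), the numbers $S_{O,X}$ are nonzero and have a common argument. Choose $\kappa>0$ with $|S_{W,X}|\leq\kappa|S_{O,X}|$ for all $X$. Characters are positive on the imaginary axis, so for $t>0$
$$\chi_W(it)\leq\sum_X|S_{W,X}|\,\chi_X(i/t)\leq\kappa\,\Bigl|\sum_XS_{O,X}\,\chi_X(i/t)\Bigr|=\kappa\,\chi_O(it).$$
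If $h_O$ were positive, $\chi_O(it)/\chi_W(it)$ would tend to 0 as $t\to\infty$.
\end{proof}

\begin{prop}\label{p:gauss}
Let $V$ satisfy H1--H2 and have central charge $c$. Then $\CC_{V_\ev}$ has positive dimensions, and $\tau_1(\CC_{V_\ev})$ is a positive multiple of $e^{2\pi ic/8}$.
\end{prop}

\begin{proof}
Put $W=V_\ev$ and $J=V_\od$. By (\ref{e:O}), Theorem \ref{t:huang}(3) and Lemma \ref{l:two},
$$1=\FPdim J=\frac{S_{J,O}}{S_{W,O}}=\frac{\tr(c_{O,J}c_{J,O})}{d(O)}=(-1)^{|O|}.$$
Thus $O$ lies in $\CC^0_{V_\ev}$. Lemma \ref{l:gannon} and Corollary \ref{c:zero} force $O\cong W$, and (\ref{e:O}) becomes $d(X)=\FPdim X>0$.

The identity $\chi_W(i)=S_{W,W}\sum_Xd(X)\chi_X(i)$ now shows that $S_{W,W}>0$. The $(W,W)$ entry of $STS=T^{-1}ST^{-1}$ reads
$$e^{-2\pi ic/24}\,S_{W,W}^2\,\tau_1(\CC_W)=e^{4\pi ic/24}\,S_{W,W}.$$
Therefore $\tau_1(\CC_W)=e^{2\pi ic/8}/S_{W,W}$.
\end{proof}

\begin{thm}\label{t:super}
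Let $V$ satisfy H1--H2. The subcategory generated by the irreducible $V_\ev$-submodules of $V$-modules is the centralizer $\CC^0_{V_\ev}$ of the fermion $V_\od$. It is super-modular, and $\CC_{V_\ev}$ is a minimal modular extension of it.
\end{thm}

\begin{proof}
The first assertion is in Corollary \ref{c:zero}, and the dimensions are positive by Proposition \ref{p:gauss}. By Lemma \ref{l:two}(1), the objects $V_\ev$ and $V_\od$ generate a subcategory $\mathcal D\simeq\sV$, and $\mathcal D\subset\mathcal D'=\CC^0_{V_\ev}$. Theorem \ref{t:muger} shows that the M\"uger center $\mathcal D'\cap\mathcal D''$ of $\CC^0_{V_\ev}$ is $\mathcal D$, and that $\dim\CC_{V_\ev}=2\dim\CC^0_{V_\ev}$.
\end{proof}

\section{Tensor products}

Throughout this section $V$ and $U$ satisfy H1--H2, and $V\ot U$ is their tensor product with the usual sign rule. Put
$$W=V_\ev\ot U_\ev,\qquad J=V_\od,\qquad K=U_\od.$$
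Then $V\ot U$ contains three extensions of order 2 of $W$:
\begin{gather*}
V\ot U_\ev=W\oplus(J\ot U_\ev),\qquad V_\ev\ot U=W\oplus(V_\ev\ot K),\\
A=(V\ot U)_\ev=W\oplus(J\ot K).
\end{gather*}
By Theorem \ref{t:regular}(1), a simple $W$-module has the form $X\ot Y$, and its degrees for these three extensions are $|X|$, $|Y|$ and $|X|+|Y|$.

\begin{lem}\label{l:product}
(1) If a simple $W$-module $X\ot Y$ occurs in a $V\ot U$-module, then $|X|=|Y|=0$.

(2) The superalgebra $V\ot U$ satisfies H1--H2.
\end{lem}

\begin{proof}
(1) Apply Lemma \ref{l:two}(3) to the first two extensions.

(2) The four $W$-modules $V_{\bar r}\ot U_{\bar s}$ are simple and pairwise inequivalent, and the product of each with itself is $W$. A nonzero ideal of $V\ot U$ or of $A$ contains one of them, and hence contains the vacuum. So both algebras are simple. The algebra $A$ is of CFT type, and it is regular by Theorem \ref{t:regular}(2). This proves H1.

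Let $M$ be an irreducible $V\ot U$-module. By (1) and Corollary \ref{c:zero}, each simple $W$-submodule of $M$ has positive lowest weight or is isomorphic to $W$. If $W$ occurs, then Theorem \ref{t:ext}(2) gives a nonzero module map $V\ot U\to M$, which is an isomorphism. This proves H2.
\end{proof}

In the next theorem, $\Ind$ denotes induction from $W$ to $A$.

\begin{thm}\label{t:tensor}
Let $V$ and $U$ satisfy H1--H2, with $U$ holomorphic.

(1) The functor $\iota_U(X)=\Ind(X\ot U_\ev)$ is a braided equivalence $\CC^0_{V_\ev}\to\CC^0_{(V\ot U)_\ev}$. It makes $\CC_{(V\ot U)_\ev}$ a minimal modular extension of $\CC^0_{V_\ev}$.

(2) If $U_\ev$ has an even extension $U_\ev\oplus E$ of order 2 with $E\not\cong U_\ev$, then $\iota_U$ extends to a braided equivalence $\CC_{V_\ev}\to\CC_{(V\ot U)_\ev}$.
\end{thm}

\begin{proof}
We prove the two parts at once. Put $E^0=U_\ev$. In case (1) let $\BB=\CC^0_{V_\ev}$, and let the indices $r,s$ take only the value 0. In case (2) let $\BB=\CC_{V_\ev}$, $E^1=E$ and $r,s\in\Z_2$.

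Since $U$ is holomorphic, the simple objects of $\CC^0_{U_\ev}$ are $U_\ev$ and $K$ by Lemma \ref{l:two}(3). In case (2) the object $E$ is invertible by Lemma \ref{l:two}(1). It is not isomorphic to $U_\ev$, nor to $K$, as its weights are integers. So $|E|=1$, and fusion with $E$ carries $\CC^0_{U_\ev}$ onto $\CC^1_{U_\ev}$. In both cases,
\begin{equation}\label{e:simples}
\CC^r_{U_\ev}\text{ has exactly two simple objects, namely }E^r\text{ and }K\bo E^r.
\end{equation}

Define an additive functor $\Phi:\BB\to\CC_W$ by $\Phi(X)=X\ot E^r$ and $\Phi(f)=f\ot\id$ on $\CC^r_{V_\ev}$. The products $E^r\bo E^s\to E^{r+s}$ are isomorphisms by Lemma \ref{l:two}(1). They give natural isomorphisms
$$\Phi(X)\bo\Phi(Y)=(X\bo Y)\ot(E^r\bo E^s)\longrightarrow(X\bo Y)\ot E^{r+s}=\Phi(X\bo Y)$$
for $X\in\CC^r_{V_\ev}$ and $Y\in\CC^s_{V_\ev}$. These form a tensor structure because the algebra $\bigoplus_rE^r$ is associative and unital, and they respect the braiding because it is commutative. The degree of $\Phi(X)$ for the extension $A$ is $r+r=0$. Hence $\Psi=\Ind\circ\,\Phi:\BB\to\CC_A$ is a braided tensor functor. It restricts to $\iota_U$ on $\CC^0_{V_\ev}$.

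By Theorem \ref{t:ext}(2) and (\ref{e:simples}),
\begin{align*}
\Hom_A(\Psi X,\Psi Y)&=\Hom_W\bigl(X\ot E^r,\ (Y\ot E^s)\oplus((J\bo Y)\ot(K\bo E^s))\bigr)\\
&=\Hom_W(X\ot E^r,Y\ot E^s)=\Hom_{V_\ev}(X,Y).
\end{align*}
This identification sends $\Psi(f)$ to $f$. So $\Psi$ is fully faithful. As $\CC_A$ is semisimple, $\Psi$ takes simple objects to simple objects.

Let $N$ be a simple object of $\CC^0_A$ in case (1), or of $\CC_A$ in case (2). Choose a simple $W$-submodule $X\ot Y$ of $N$. By Lemma \ref{l:two}(3) for $A$, the modules $X$ and $Y$ have the same degree $r$, and $N$ also contains $(J\bo X)\ot(K\bo Y)$. In case (1) we have $r=0$ by Lemma \ref{l:product}(1), since $N$ occurs in a $V\ot U$-module. In view of (\ref{e:simples}), we may therefore choose the submodule so that $Y=E^r$. Its inclusion induces a nonzero map $\Psi(X)\to N$ of simple objects. Thus $N\cong\Psi(X)$, which proves (2).

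For (1) it remains to check that $\iota_U$ takes values in $\CC^0_A$. The fermion $N=(V\ot U)_\od$ contains $J\ot U_\ev$, so it is isomorphic to $\iota_U(J)$ by the preceding paragraph. Being braided, $\iota_U$ sends objects centralizing $J$ to objects centralizing $\iota_U(J)$. The last assertion of (1) now follows from Theorem \ref{t:super} for $V\ot U$.
\end{proof}

\section{The 16 extensions}

We now take $U$ to be a free fermion superalgebra. Recall from \cite{FFR,KW} that $F=L(\frac12,0)\oplus L(\frac12,\frac12)$ is a simple vertex operator superalgebra, and that $F^l=F^{\ot l}$ is holomorphic of central charge $l/2$. It is denoted by $V(l,\Z+\frac12)$ in \cite{DNR1}. The boson--fermion correspondence identifies $F^{2k}$ with the lattice superalgebra $V_{\Z^k}$. Since $L(\frac12,0)$ is regular \cite{DLM1}, $F$ satisfies H1--H2. By Lemma \ref{l:product}, so does $F^l$ for every $l\geq1$.

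Let $V$ satisfy H1--H2, and put $V^0=V$ and $V^l=V\ot F^l$. These superalgebras again satisfy H1--H2. Let $\iota_l:\CC^0_{V_\ev}\to\CC_{(V^l)_\ev}$ be the inclusion if $l=0$, and the functor $\iota_{F^l}$ if $l\geq1$.

\begin{thm}\label{t:main}
For every $l\geq0$, the pair $(\CC_{(V^l)_\ev},\iota_l)$ is a minimal modular extension of $\CC^0_{V_\ev}$. For $l,m\geq0$ the following are equivalent:

(1) $l\equiv m\pmod{16}$.

(2) There is a braided equivalence $\Psi:\CC_{(V^l)_\ev}\to\CC_{(V^m)_\ev}$ such that $\Psi\iota_l\cong\iota_m$ as braided tensor functors.

(3) The categories $\CC_{(V^l)_\ev}$ and $\CC_{(V^m)_\ev}$ are braided equivalent.

\noindent Thus the superalgebras $V^l$ give exactly 16 inequivalent minimal modular extensions.
\end{thm}

\begin{proof}
The first assertion follows from Theorems \ref{t:super} and \ref{t:tensor}(1). Clearly (2) implies (3).

Assume (3). Both categories have positive dimensions, so their Gauss sums agree. If $c$ is the central charge of $V$, then that of $V^l$ is $c+l/2$. Proposition \ref{p:gauss} gives $e^{2\pi i(c+l/2)/8}=e^{2\pi i(c+m/2)/8}$, which is (1).

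To deduce (2) from (1), it suffices to treat $m=l+16$. The even part of $F^{16}=V_{\Z^8}$ is $V_{D_8}$, where $D_8$ consists of the vectors of $\Z^8$ with even coordinate sum. Let $\delta=(\frac12,\dots,\frac12)$. The lattice $E_8=D_8\cup(D_8+\delta)$ is even, so the simple vertex operator algebra
$$V_{E_8}=V_{D_8}\oplus V_{D_8+\delta}$$
is an even extension of order 2 of $V_{D_8}$. The second summand has lowest weight 1 and is therefore not isomorphic to the first. Theorem \ref{t:tensor}(2), applied to $V^l$ and $F^{16}$, gives a braided equivalence $\Psi:\CC_{(V^l)_\ev}\to\CC_{(V^{l+16})_\ev}$ extending $\iota_{F^{16}}$.

If $l=0$, then $\Psi\iota_0=\iota_{16}$. If $l\geq1$, then both $\Psi\iota_l$ and $\iota_{l+16}$ send $X$ to the $(V^{l+16})_\ev$-module induced from $X\ot(F^l)_\ev\ot(F^{16})_\ev$. The first induction passes through $(V^l)_\ev\ot(F^{16})_\ev$ and the second through $V_\ev\ot(F^{l+16})_\ev$. Induction in stages shows that the two tensor functors are isomorphic.
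\end{proof}

\begin{rem}
By \cite[Theorem 5.4]{LKW}, a super-modular category with one minimal modular extension has exactly 16 up to equivalence. As in \cite{DNR1}, it follows that every minimal modular extension of $\CC^0_{V_\ev}$ appears in Theorem \ref{t:main}. This count is not used in any proof above.
\end{rem}

\end{document}
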